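\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Fp{\overline{\mathbb F}_p}
\def\O{\mathcal O}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cW{\mathcal W}
\def\cB{\mathcal B}
\def\cN{\mathcal N}
\def\D{\Delta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Fano type fibers and bounded affine Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
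We prove that Calabi--Yau pairs of bounded degree with maximal boundary have
only finitely many Cox ring Hilbert functions, provided that the affinizations
of their interiors are bounded. Under the same hypothesis, and in every
dimension, the Fano type property passes to the generic fiber from a dense set
of fibers or of reductions modulo $p$.
\end{abstract}

\maketitle

\section*{Introduction}

A normal projective variety $X$ is of \emph{Fano type} if $(X,\D)$ is klt and
$-(K_X+\D)$ is ample for some $\D\ge0$. Choi, Li and Zhou asked whether this
property passes from a Zariski dense set of fibers of a family to the geometric
generic fiber \cite[Question~1.1]{CLZ}. The arithmetic counterpart is the
question of Schwede and Smith whether globally $F$-regular type implies Fano
type \cite[\S7]{SS}. In both problems the boundaries on the special fibers need
not lie in a bounded family. For the weaker property of being a Mori dream
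space, the answer is negative \cite{LN}.

Both questions have positive answers for surfaces \cite{Oka,Kim}, and the
arithmetic one has a positive answer for Mori dream spaces \cite{GOST}. In
arbitrary dimension, it is enough that the fibers have klt complements of
bounded index \cite{CLZ}, or that they all have the same anticanonical volume
\cite{Kim}. Each of these two conditions controls the anticanonical model of the
fiber.

We show that, for fibers with a maximal anticanonical boundary $B$, it is enough
to control the affine variety $\Spec\O(X\setminus B)$, using any Calabi--Yau
compactification of it with ample boundary support. The terms used below are
defined in section~\ref{s:CY}.

\begin{thm}\label{t:finite}
Let $\mathfrak Y$ be a bounded collection of maximal affine Calabi--Yau pairs of
dimension $n$. There is a $p_0$ such that the following holds for every $d$.
Consider the Calabi--Yau pairs $(X,B)$, over $\C$ or over $\Fp$ with $p>p_0$,
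that have an affinization in $\mathfrak Y$ and a very ample divisor $H$ with
$H^n\le d$. Then the triples
\[
\big(\Cl(X),\ [K_X],\ h^0\colon\Cl(X)\to\Z\big)
\]
fall into finitely many isomorphism classes. In particular, only finitely many
anticanonical volumes occur.
\end{thm}

No bound is imposed on the birational map from $X$ to its affinization, or on
the singularities of the anticanonical model of $X$. When the affine variety is
a torus, $X$ is toric, and the theorem reflects the finiteness of lattice
polytopes of bounded volume up to unimodular equivalence.

\begin{thm}\label{t:generic}
Let $T$ be an integral scheme, of finite type over $\C$ or flat and of finite
type over $\Z$, and let $\cX\to T$ be a flat projective family of normal
varieties. Let $\mathfrak Y$ be as above. Suppose that for a dense set of closed
points $t$, the geometric fiber $X_t$ underlies a Calabi--Yau pair with an
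affinization in $\mathfrak Y$. Then the geometric generic fiber is of Fano type.
\end{thm}

Over $\C$, such fibers $X_t$ are themselves of Fano type. By Birkar's
boundedness theorem \cite{Bir}, the hypothesis holds if the $X_t$ have maximal
boundaries with affinizations $(Y_t,C_t)$ in which $Y_t$ is an $\epsilon$-lc Fano
variety, for a fixed $\epsilon>0$. Taking for $Y_t$ the anticanonical model
recovers the criterion of \cite{CLZ} for fibers with maximal boundary. The
constancy of volumes, assumed in \cite{Kim}, is here a conclusion on a dense
subset. The two general questions are \emph{not} settled by this paper: we need
both maximality and the boundedness of $\mathfrak Y$.

The proof is a counting argument. We deform every $X$ and reduce it to one fixed
finite field, in such a way that no $h^0$ jumps and the reduction has bounded
degree. There are only finitely many such reductions. Section~\ref{s:CY} concerns
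Calabi--Yau pairs and their degenerations, and section~\ref{s:lift} concerns the
lifting of sections from characteristic $p$. The theorems are proved in
section~\ref{s:proof}, and section~\ref{s:questions} describes what is left open.

\section{Calabi--Yau pairs}\label{s:CY}

\begin{defi}
A \emph{Calabi--Yau pair} is a projective log canonical pair $(X,B)$, with $B$
reduced, such that $B=-\dv(\Omega)$ for a rational top form $\Omega$. It is
\emph{maximal} if, on some (equivalently, any) log resolution, the polar divisor
of $\Omega$ has a zero-dimensional stratum. A Calabi--Yau pair $(Y,C)$ is
\emph{affine} if $Y\setminus C$ is klt and $C$ is the support of an effective
ample Cartier divisor $A_Y$. A collection of these is \emph{bounded} if the
triples $(Y,C,A_Y)$ are geometric fibers of a projective family over a scheme of
finite type over $\Z$.
\end{defi}

\begin{defi}
An affine Calabi--Yau pair $(Y,C)$ is an \emph{affinization} of $(X,B)$ if there
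is a birational map $X\dashrightarrow Y$ that identifies the two top forms and
identifies $\O(X\setminus B)$ with $\O(Y\setminus C)$.
\end{defi}

In this situation the two pairs have the same log discrepancies. Every prime
divisor of $X\setminus B$ has a center on $Y\setminus C$. Every prime divisor of
$Y\setminus C$ is a divisor on $X\setminus B$, because the essential valuations
of a Krull domain occur in every family of valuations defining it. A general
$f\in H^0(Y,mA_Y)$, for $m\gg0$, is a regular function on $X\setminus B$ with a
pole along every lc place.

\begin{lem}\label{l:FT}
Let $(X,B)$ be a Calabi--Yau pair in characteristic zero with $B$ big. If some
$f\in\O(X\setminus B)$ has a pole along every lc place, then $X$ is of Fano type.
\end{lem}

\begin{proof}
Write $B\sim_\Q A+G$ with $A$ ample and $G\ge0$. For $0<\delta'\ll\delta\ll1$,
the divisor $\D=B+\delta\dv(f)+\delta'(G-B)$ is effective, $(X,\D)$ is klt, and
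$-(K_X+\D)\sim_\Q\delta'A$.
\end{proof}

We count the ambient variety among the strata of a simple normal crossing (snc)
divisor $\Sigma$. Two standard facts hold in every characteristic. First, each lc
place of $\Sigma$ is centered on a stratum, and is extracted by repeatedly
blowing up strata. Second:
\begin{enumerate}
\item[(S)] after a sequence of blow-ups of strata, the strict transform of a
given divisor with no component in $\Sigma$ contains no stratum.
\end{enumerate}
To see (S), write the equation at the generic point of a stratum as a sum of
distinct monomials with unit coefficients, and make the ideal of these monomials
principal.

We use the properness of the moduli of polarized Calabi--Yau pairs in the
following form.

\begin{thm}[\cite{KX}]\label{t:KX}
Let $(\cX,\cB)\to T$ be a family of Calabi--Yau pairs over a variety in
characteristic zero, and let $\cN\ge0$ be a relatively ample divisor containing
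no lc center of a fiber. After shrinking $T$ and making a finite base change,
the family extends to a flat projective family over a smooth projective variety
$\overline T\supset T$, with $K_{\cX/\overline T}+\cB\sim_{\Q,\overline T}0$,
with $\cN$ relatively ample and $\Q$-Cartier, and with all fibers of
$(\cX,\cB+\epsilon\cN)$ semi-log canonical for some $\epsilon>0$.
\end{thm}

\begin{lem}\label{l:limit}
Given $n$ and $d$, there are integers $r,\ell_0>0$ with the following property.
Let $O$ be a complete discrete valuation ring of characteristic zero whose
residue field is algebraically closed of characteristic $>\ell_0$. Let $(X,B)$ be
an $n$-dimensional Calabi--Yau pair over its fraction field, and let $N\ge0$ be
a very ample divisor with $N^n\le d$ that contains no lc center. After a finite
extension of $O$, there is a normal flat projective model $\cX$ with reduced
special fiber $X_0$ such that the closures $\cB,\cN$ satisfy:
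\[
K_\cX+\cB\sim_\Q0,\qquad r\cN\text{ is very ample},\qquad
(\cX,\cB+X_0+\epsilon\cN)\text{ is lc for some }\epsilon>0.
\]
\end{lem}

\begin{proof}
The triples $(X,B,N)$ are parametrized by a scheme of finite type over $\Q$. By
Noetherian induction it suffices to treat a dense open subset of an irreducible
parameter space $T$, which we may replace by a finite cover. Apply
Theorem~\ref{t:KX}, and then weak semistable reduction \cite{AK}. After an
alteration of $\overline T$ we get a modification $\rho\colon\cX'\to\cX$ such
that $\cX'\to\overline T$ is toroidal and equidimensional with reduced fibers.
We arrange that the toroidal boundary contains the exceptional divisors and the
preimages of $\cB$ and $\cN$. If $\Sigma_h$ is its horizontal part, then
\begin{equation}\label{e:disc}
K_{\cX'/\overline T}+\Sigma_h-\rho^*(K_{\cX/\overline T}+\cB+\epsilon\cN)\ge0.
\end{equation}
Along horizontal divisors this is log canonicity of the generic fiber. Along
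vertical divisors it follows from inversion of adjunction, since these lie over
divisors of $\overline T$ and the fibers are reduced.

Shrink $T$ so that it avoids the toroidal boundary and $\rho$ is fiberwise
birational over it. Spread everything out over $\Z[1/\ell_0!]$, keeping the
fibers reduced and $\cX'\to\overline T$ log smooth and saturated. As
$\overline T$ is proper, the point of $T$ given by $(X,B,N)$ extends to an
$O$-point. The pull-back $\cX_O$ has normal generic fiber and reduced special
fiber, so it is normal. The scheme $\cX'_O$, with boundary the sum of $\Sigma_h$
and its special fiber, is log regular and hence lc. The pull-back of
\eqref{e:disc} gives the required log canonicity. The other two properties are
inherited from the family.
\end{proof}

\section{Lifting sections}\label{s:lift}

In this section $O$ is the ring of Witt vectors of $\Fp$, and $\cW$ is a smooth
projective $O$-scheme with irreducible special fiber $Z$ and canonical divisor
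$K$. For a line bundle $D$ on $\cW$, put
\[
\Lambda(D):=\operatorname{Im}\big(H^0(\cW,D)\to H^0(Z,D)\big).
\]
We write $x_G$ for the canonical section of an effective divisor $G$, and
$q=p^e$. The trace of Frobenius gives maps
$\Tr^e\colon H^0(Z,K+qD)\to H^0(Z,K+D)$.

For a line bundle $M$ and a $\Q$-divisor $G\ge0$ on $Z$, the space
$\mathbf B^0(Z,G;M)$ consists of those $t\in H^0(Z,M)$ such that, for every finite
surjection $f\colon Z'\to Z$ from a normal variety, some homomorphism
$f_*\O_{Z'}(\lfloor f^*G\rfloor)\to\O_Z(M)$ sends $1$ to $t$. We need a special
case of a consequence of Bhatt's vanishing theorem; see also \cite{TY}.

\begin{thm}[{\cite[Theorem~7.2]{BMP}}]\label{t:B0}
Let $G\ge0$ be a $\Q$-divisor on $\cW$ not containing $Z$, and let $M$ be a line
bundle with $M-K-G$ ample. Then $\mathbf B^0(Z,G|_Z;M)\subseteq\Lambda(M)$.
\end{thm}

\begin{lem}\label{l:trace}
Let $J$ be a sufficiently large multiple of a very ample line bundle on $\cW$.
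Let $M$ and $N$ be line bundles such that $L:=q(M-K)-N$ is ample. Then
\[
\Tr^e(zgh)\in\Lambda(M)\quad\text{for all }
z\in H^0(Z,J),\ g\in\Lambda(N),\ h\in H^0(Z,K+L-J).
\]
\end{lem}

\begin{proof}
Let $R$ be the section ring on $Z$ of the very ample line bundle. It is regular
away from the vertex, so we can choose $J$ with $H^0(Z,J)$ inside the test ideal
of $R$. A finite cover $f\colon Z'\to Z$ gives a finite graded extension
$R\subseteq R'$. The image of evaluation at $1$, $\Hom_R(R',R)\to R$, is a
nonzero ideal stable under all $p^{-e}$-linear maps, so it contains the test
ideal. Hence there is a map $\psi\colon f_*\O_{Z'}\to\O_Z(J)$ with $\psi(1)=z$.

We may assume $g\neq0$. Let $\tilde g$ be a lift and put $G=\dv(\tilde g)/q$.
The maps $y\mapsto\Tr^e(h\,\psi(gy^q))$ show that
$\Tr^e(zgh)\in\mathbf B^0(Z,G|_Z;M)$. Since $M-K-G\sim_\Q L/q$,
Theorem~\ref{t:B0} applies.
\end{proof}

The next lemma adapts to mixed characteristic the inductive step in the proofs
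of invariance of plurigenera by Siu and P\u aun \cite{Siu,Pau}.

\begin{lem}\label{l:step}
Let $\Sigma$ be a relatively snc divisor on $\cW$. There is an ample line bundle
$A_0$ with the following property. Suppose that $A-A_0$ is nef, that
$\D\le\Sigma$ is reduced, and that $s\in H^0(Z,D)$ vanishes identically on no
stratum of $\D|_Z$. If $s\cdot H^0(Z,A)\subseteq\Lambda(D+A)$, then
\[
s\cdot H^0(Z,A+K+\D)\subseteq\Lambda(D+A+K+\D).
\]
\end{lem}

\begin{proof}
The trace induces a surjection $F_*\O_Z(K+\D)\to\O_Z(K+\D)$. By Fujita vanishing
we can choose $A_0$ so that, for all $A$ and $\D$ as in the statement, $A|_Z$ is
very ample and
\begin{equation}\label{e:onto}
\Tr^e(x_\D^{q-1}\,\cdot\,)\colon H^0(Z,K+\D+qA)\longrightarrow H^0(Z,K+\D+A)
\end{equation}
is surjective for every $e$.

On each stratum of $\D|_Z$ choose a point $w_i$ with $s(w_i)\ne0$. Fix $J$ as in
Lemma~\ref{l:trace} and $z\in H^0(Z,J)$ with $z(w_i)\ne0$ for all $i$. Choose a
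line bundle $L$ on $\cW$ such that $L+\D$ is ample and $K+\D+L-J$ is $0$-regular
on $Z$ with respect to $A$.

The lifts of $s\cdot H^0(Z,A)$ define a rational map on $\cW$ that is regular and
quasi-finite at each $w_i$. On the normalized graph, the Stein factorization of
this map is therefore an isomorphism near each $w_i$. Push $L^{-1}$ forward to
the Stein factorization and twist by a large power of $\O(1)$. This yields $b>0$
and a section $g\in\Lambda(b(D+A)-L)$ with $g(w_i)\ne0$ for all $i$.

The centers of $F$-purity of $(Z,\D|_Z)$ are its strata, and $zg$ vanishes on
none of them. So for some $e_0$ the map
\[
F^{e_0}_*\O_Z(K+\D-\dv(zg))\longrightarrow\O_Z(K+\D)
\]
is surjective. By Serre vanishing, it is surjective on global sections after
twisting by $p^{e_1}A$ with $e_1\gg0$. Combining this with \eqref{e:onto}, we see
that for $e\gg0$ every $u\in H^0(Z,K+\D+A)$ has the form
$u=\Tr^e(x_\D^{q-1}zgh)$. Thus
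\[
su=\Tr^e\big(z\cdot x_\D^{q-1}g\,s^{q-b}\cdot s^bh\big),\qquad
s^bh\in H^0\big(Z,(q-b)A+K+\D+L-J\big).
\]
By regularity, $s^bh$ is a sum of products $u_1\cdots u_{q-b}h'$ with
$u_j\in H^0(Z,A)$ and $h'\in H^0(Z,K+\D+L-J)$. The hypothesis gives
\[
x_\D^{q-1}g\prod_j(su_j)\in\Lambda(N),\qquad N=(q-1)\D+q(D+A)-L.
\]
For $M=D+A+K+\D$ we have $q(M-K)-N=L+\D$, which is ample. Applying
Lemma~\ref{l:trace} to each summand gives $su\in\Lambda(M)$.
\end{proof}

\section{Proofs of the theorems}\label{s:proof}

We first put $\mathfrak Y$ in a convenient form. By Noetherian induction, and at
the cost of finitely many characteristics, it suffices to treat the members
lying over a dense open subset of an integral base $S$ flat over $\Z$. We may
assume that they are dense in $S$, and we may replace $S$ by a finite cover.

So let $S$ be affine and smooth over $\Z$, let $(\cY,C,A_Y)\to S$ be a family of
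maximal affine Calabi--Yau pairs with relative top form $\Omega$, and let
$\pi\colon\cW\to\cY$ be a fiberwise log resolution. We choose $\pi$ so that some
exceptional divisor is $\pi$-ample. Let $\Sigma$ be the union of the exceptional
divisors and the strict transform of $C$. We may assume the following.
\begin{enumerate}
\item[(a)] $\Sigma$ is relatively snc, and its strata have geometrically
irreducible fibers.
\item[(b)] Every line bundle on a geometric fiber of $\cW$ comes from $\cW$.
\item[(c)] $Y_\mu\setminus C_\mu$ is strongly $F$-regular for every closed point
$\mu\in S$.
\end{enumerate}
For (b), the geometric generic fiber is rationally connected \cite{Zha}. So its
Picard group is finitely generated, and we may assume $H^1(\O)=H^2(\O)=0$ on all
fibers, so that line bundles deform uniquely. Property (c) follows from
\cite{Har,MS}.

Write $K=\dv(\Omega)=E-P$ on $\cW$, where $P$ is reduced and $E\ge0$ has no
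component in common with $P$. Decompose
\[
\Sigma=P+P'+Q,
\]
where $P'$ consists of the components that lie neither in $E$ nor over $C$. Thus
$E$ is supported on $Q$. There is an ample divisor $\Theta$ supported on $\Sigma$
whose coefficients are positive along all components over $C$, in particular
along $P$, and nonpositive along $P'$.

All of this is preserved by blowing up strata of $\Sigma$, \emph{without
shrinking $S$}. We call the result of a sequence of such blow-ups a
\emph{refinement}, and keep the same notation on it. The main point is the next
statement, which is uniform over all refinements. For related statements in
characteristic zero, see \cite{dFH,BLX}.

\begin{prop}\label{p:lift}
Let $O$ be the ring of Witt vectors of $\Fp$ and let $\Spec O\to S$ be a
morphism. For every refinement $\cW$ and every line bundle $D$ on it, the
restriction to the special fiber
\[
H^0(\cW_O\setminus Q,D)\longrightarrow H^0(Z\setminus Q,D)
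\]
is surjective.
\end{prop}

We prove the proposition at the end of the section. To apply it, fix a reduced
divisor $F$ with $Q\le F\le\Sigma$, and put $U=\cW\setminus F$. For any discrete
valuation ring $O$ over $S$, the module $H^0(U_O,D)$ is the union of the finite
free modules $H^0(\cW_O,D+cF)$, each saturated in the next. Its reduction injects
into the space of sections on the special fiber. Therefore:
\begin{enumerate}
\item[(L)] the sections on the special fiber of $U_O$ that lift form a space whose
dimension is $h^0$ of the generic fiber.
\end{enumerate}
Proposition~\ref{p:lift}, applied to $D+cF$ for all $c$, shows that all sections
lift when $O$ is a ring of Witt vectors. Let $\eta$ be the generic point of $S$.
Since $S$ is smooth over $\Z$, every closed point lifts to a Witt vector point
whose generic point maps to $\eta$. In the same way, every point of
characteristic zero is the image of the generic point of some Witt vector point.
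We conclude that
\begin{equation}\label{e:const}
h^0(U_s,D)=h^0(U_\eta,D)\quad\text{whenever $s\in S$ is closed or of
characteristic zero.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Polarized varieties of bounded degree form a bounded family. Replacing $H$ by a
fixed multiple and increasing $d$, we may assume that its section ring is
generated in degree one. Take $r,\ell_0$ from Lemma~\ref{l:limit}, and fix a
closed point $\mu\in S$ of characteristic $\ell>\ell_0$. These choices do not
depend on $X$.

\smallskip
\emph{Step 1: deforming $X$.} Let $(X,B)$ have affinization $(Y_s,C_s)$. The
components of $B$ are lc places, so they appear on a refinement $\cW$. A prime
divisor of $X\setminus B$ has log discrepancy one and has a center on
$Y_s\setminus C_s$. It is therefore either a divisor of $Y_s\setminus C_s$ or a
component of $P'$. Hence there is an $F$ with $Q\le F\le\Sigma$ such that $X$ and
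$U_s$ are isomorphic in codimension one. By (b), some line bundle $D$ on $\cW$
corresponds to $H$. For $s'$ closed or of characteristic zero, put
\[
R_{s'}=\bigoplus_{m\ge0}H^0(U_{s'},mD).
\]
By \eqref{e:const} these rings all have the same Hilbert function. Choose a
discrete valuation ring specializing $\eta$ to $s$. By (L) and Nakayama's lemma,
$R_\eta$ is generated in degree one.

We claim that if some Veronese subring of $R_{s'}$ is generated in degree one,
then $U_{s'}$ and $\Proj R_{s'}$ are isomorphic in codimension one. We may extend
the ground field to its algebraic closure. The Veronese subring is the section
ring of a big divisor $D'=aD+cF$ on $W_{s'}$. The map to the ample model of $D'$
is a birational contraction, and it contracts a prime divisor $G$ exactly when
$H^0(mD'+G)=H^0(mD')$ for all $m$. So it contracts every component of $F$.
Suppose it also contracts a prime divisor $G$ meeting $U_{s'}$. Then
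\[
h^0(U_{s'},G)>0,\qquad h^0(U_{s'},-G)=0,\qquad
h^0(U_{s'},maD+G)=h^0(U_{s'},maD)
\]
for all $m$. By (b) and \eqref{e:const}, there is then a nonzero effective
divisor $G_X$ on $X$ with $h^0(maH+G_X)=h^0(maH)$ for all $m$. This contradicts
the ampleness of $H$, and the claim follows.

Let $O$ be the ring of Witt vectors of $\overline{\kappa(\mu)}$, and lift $\mu$ to
a map $\Spec O\to S$ sending the generic point to $\eta$. Put
$R=\bigoplus_mH^0(U_O,mD)$. By the claim, the generic fiber $X'$ of $\Proj R$,
with the image $B'$ of $P$, is a Calabi--Yau pair. It carries the very ample line
bundle $H'=\O(1)$, of degree at most $d$.

\smallskip
\emph{Step 2: choosing a hyperplane section.} Let $\nu_0$ be a section of $H'$
vanishing on no lc center. By (S), after blowing up strata of $P$, the strict
transform of its divisor contains no stratum of $P$. Add the new exceptional
divisors to $F$, and change $D$ along the components of $P$ in $F$ so that $\nu_0$
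has neither a zero nor a pole along $P$. This does not change $R$.

For $\sigma\in R_m$, the function $\sigma/\nu_0^m$ has nonnegative order along
every lc place of $(X',B')$. So $\sigma$ has no pole along $P$, that is,
\[
R_m=H^0(\cW_O\setminus F_0,mD),
\]
where $F_0$ consists of the components of $F$ not in $P$.

Let $\Gamma$ be a stratum of $P$. On the generic fiber, the sections of $D$ that
vanish on $\Gamma$ form a proper subspace. Apply \eqref{e:const} on the blow-up of
$\Gamma$, with $F_0$ in place of $F$, to $D$ minus the divisor over $\Gamma$. It
shows that the same is true on the special fiber $Z$. The residue field is
infinite and all sections lift. So there is a $\nu\in R_1$ whose reduction
vanishes on no stratum of $P|_Z$. Its divisor $N$ on $X'$ contains no lc center,
and
\begin{equation}\label{e:reg}
\sigma/\nu^m\ \text{is regular at the generic point of every stratum of $P|_Z$,
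for all }\sigma\in R_m.
\end{equation}

\smallskip
\emph{Step 3: bounding the reduction.} Extend $O$ and take the model
$(\cX,\cB,\cN)$ of $(X',B',N)$ given by Lemma~\ref{l:limit}. The divisor
$\dv_\cX(\Omega)+\cB$ is vertical and $\Q$-principal, so it is a multiple of
$X_0$. Hence the log discrepancies of $(\cX,\cB+X_0)$ and of $(\cW_O,P-E+Z)$ differ
by a fixed multiple of the order of a uniformizer. Both are nonnegative, and each
vanishes on some vertical divisor. So they are equal.

It follows that $Z$ is an lc place of $(\cX,\cB+X_0)$, so its center is not
contained in $\cN$. It also follows that each component of $X_0$ is centered on a
stratum of $P|_Z$.

Let $\sigma\in H^0(X',mH')$. If $\sigma/\nu^m\in H^0(\cX,m\cN)$, then this
function is regular at the center of $Z$, so $\sigma\in R_m$. Conversely, if
$\sigma\in R_m$, then by \eqref{e:reg} the function $\sigma/\nu^m$ has no pole
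along $X_0$. We have shown that
\[
R\cong\bigoplus_{m\ge0}H^0(\cX,m\cN).
\]
The reduction of $R$ is $R_\mu\otimes\overline{\kappa(\mu)}$. So some Veronese
subring of $R_\mu$ is generated in degree one, and $\overline X=\Proj R_\mu$
carries the very ample line bundle $\O(r)$, of degree at most $r^nd$.

\smallskip
\emph{Step 4: counting.} The data $\cW$, $F$ and $D$ are defined over $S$. So
$\overline X$ and $\O(r)$ are defined over the fixed finite field $\kappa(\mu)$,
and there are only finitely many possibilities for $\overline X$. By the claim in
Step~1, $\overline X$ and $U_\mu$ are isomorphic in codimension one. By (b) and
\eqref{e:const}, the triple $(\Cl,[K],h^0)$ of $X$ is isomorphic to that of
$\overline X\otimes\overline{\kappa(\mu)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
By Theorem~\ref{t:finite}, after passing to a smaller dense set we may assume that
the function $m\mapsto h^0(X_t,-mK_{X_t})$ does not depend on $t$. The boundaries
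$B_t$ have bounded degree. Replacing $T$ by a suitable integral subscheme of the
relative Hilbert scheme dominating it, we may assume that they form a family
$\cB$. The generic fiber $(X_\eta,B_\eta)$ is then a Calabi--Yau pair. After
shrinking $T$ and a finite base change, there is a fiberwise log resolution whose
strata have geometrically irreducible fibers.

For each $m$, the equality $h^0(X_t,mB_t)=h^0(X_\eta,mB_\eta)$ holds on a dense open
subset of $T$. So it holds for all $m$ at every point $t$ of our set. In
particular $B_\eta$ is big. Fix such a $t$, and choose $f\in H^0(X_t,mB_t)$ with a
pole along every lc place. Apply (L) to the complement of the exceptional locus
in the log resolution. It shows that $f$ lifts to a function
$\tilde f\in H^0(X_\eta,mB_\eta)$ over a discrete valuation ring specializing
$\eta$ to $t$, after extending the ground fields.

Every lc place $v$ of the generic fiber is obtained by blowing up strata, so it
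specializes to an lc place $v_t$ of $(X_t,B_t)$. The poles of $\tilde f$ lie in the
relative snc divisor, and hence $v(\tilde f)\le v_t(f)<0$. Now apply
Lemma~\ref{l:FT}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lift}]
We use the notation of section~\ref{s:lift}. Let $s\in H^0(Z\setminus Q,D)$ be
nonzero. Pass to a refinement as in (S), and subtract from $D$ the part of
$\dv(s)$ supported on $\Sigma$, which is effective away from $Q$. This reduces us
to the case where $s\in H^0(Z,D)$ vanishes on no stratum of $\Sigma|_Z$. The
powers of $s$ then have the same property.

Choose divisors $\Theta=\Theta_0,\Theta_1,\dots,\Theta_k=0$ such that each step
moves one coefficient one unit toward zero. Each step can be written as
\begin{equation}\label{e:move}
\Theta_{i+1}-\Theta_i=K+\D_i-Q_i,
\end{equation}
with $\D_i\le P+P'$ reduced and $Q_i\ge0$ supported on $Q$. Indeed, $K=E-P$, and if
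$G$ is the component that changes, there are four cases:
\begin{enumerate}
\item[(i)] $G\le P$ is subtracted: take $\D_i=P-G$ and $Q_i=E$.
\item[(ii)] $G\le P'$ is added: take $\D_i=P+G$ and $Q_i=E$.
\item[(iii)] $G\le Q$ is subtracted: take $\D_i=P$ and $Q_i=E+G$.
\item[(iv)] $G\le Q$ is added. Then $G$ does not lie over $C$, so $G\le E$. Take
$\D_i=P$ and $Q_i=E-G$.
\end{enumerate}
Let $A_0$ be as in Lemma~\ref{l:step}, and let $A_1$ be a positive multiple of
$\Theta$ such that $A_1+\Theta_i-A_0$ is nef for all $i$.

Fix $q$. For $j\gg0$, all sections of $qD+A_1+j\Theta$ on $Z$ lift, by Serre
vanishing. We descend from $A_1+j\Theta$ to $A_1$ by running $j$ times through the
steps \eqref{e:move}. At each step we apply Lemma~\ref{l:step} and absorb
$x_{Q_i}$ into the fixed section. This preserves the hypothesis of that lemma,
because no stratum of $P+P'$ lies in $Q$. We obtain a divisor $Q^{(q)}\ge0$
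supported on $Q$ such that
\begin{equation}\label{e:cond}
x_{Q^{(q)}}\,s^q\cdot H^0(Z,A_1)\subseteq\Lambda\big(qD+A_1+Q^{(q)}\big).
\end{equation}
The divisor $A_1$ does not depend on $q$.

It remains to remove $A_1$. Represent $D$ by a divisor and regard sections as
rational functions. Then $\Tr^e$ becomes $\phi^e$, where
$\phi(f)\Omega=\Tr(f\Omega)$. Let $(Y,C)$ now denote the special fiber of $\cY_O$,
and put $V=Y\setminus C$. The form $\Tr(\Omega)$ is a global section of
$\O_Y(K_Y+C)$, so $\phi(1)$ is a constant. This constant is nonzero, as one sees
by taking residues at a zero-dimensional stratum of $P$.

Let $J$ be a multiple of $\Theta$ as in Lemma~\ref{l:trace}, and let $L_0$ be a
positive multiple of $\Theta$ with $H^0(Z,K+L_0)\ne0$. Choose nonzero sections
\[
z\in H^0(Z,J),\qquad a\in H^0(Z,A_1),\qquad h_0\in H^0(Z,K+L_0).
\]
They are regular outside $\Sigma$, so they are regular functions on $V$. By (c),
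$V$ is strongly $F$-regular, and $\phi^e$ generates $\Hom(F^e_*\O_V,\O_V)$. So
there are $h_1\in\O(V)$ and $e_0$ with $\phi^{e_0}(zah_0h_1)=1$. It follows that
$\phi^e(zah_0h_1)$ is a nonzero constant for every $e\ge e_0$.

Choose $c\ge0$ with $h_1\in H^0(Z,c\,\pi^*A_Y)$, and put $L=J+L_0+c\,\pi^*A_Y$.
Then $L$ is ample and $h_0h_1\in H^0(Z,K+L-J)$. The divisor $L+A_1$ is supported on
$\Sigma$ and has nonpositive coefficients along $P'$. So we can choose first
$e\ge e_0$, and then a divisor $Q''\ge0$ supported on $Q$, such that
\[
q(P+Q''-E)\ge L+A_1+Q^{(q)}.
\]
Put $M=D+Q''$ and $N=q(M-K)-L$. Then $N\ge qD+A_1+Q^{(q)}$, so $s^qa\in\Lambda(N)$
by \eqref{e:cond}. Lemma~\ref{l:trace} gives
\[
s\cdot\phi^e(zah_0h_1)=\phi^e(z\cdot s^qa\cdot h_0h_1)\in\Lambda(D+Q'').
\]
Thus $s$ lifts to a section of $D$ with poles only along $Q$.
\end{proof}

\section{Remaining questions}\label{s:questions}

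Maximality was used once, to show that $\phi(1)\ne0$. Without it, this
nonvanishing is an ordinarity condition on the reduction.

\begin{question}
Does Theorem~\ref{t:finite} hold without maximality, and for boundaries with
fractional coefficients?
\end{question}

Boundedness of $\mathfrak Y$ was used to find one finite field over which a
deformation of every affinization has good reduction. Maximal affine
Calabi--Yau pairs are not bounded in general: in dimension three, one can take
the interiors $\{xy=f(z,w)\}\subset\mathbb A^2\times\mathbb G_m^2$ with $f$ of
arbitrary degree. A positive answer to the following question would settle the
problem of \cite{CLZ} for all fibers with a maximal boundary.

\begin{question}
Let $(X,B)$ range over the maximal Calabi--Yau pairs in a bounded family for which
$X$ is of Fano type. Can their affinizations be chosen in a bounded collection?
\end{question}

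\begin{thebibliography}{BMP+23}

\bibitem[AK00]{AK} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in
characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[BMP+23]{BMP} B.~Bhatt, L.~Ma, Zs.~Patakfalvi, K.~Schwede, K.~Tucker,
J.~Waldron and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal
model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES
\textbf{138} (2023), 69--227.

\bibitem[Bir21]{Bir} C.~Birkar, \emph{Singularities of linear systems and
boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[BLX22]{BLX} H.~Blum, Y.~Liu and C.~Xu, \emph{Openness of K-semistability
for Fano varieties}, Duke Math. J. \textbf{171} (2022), 2753--2797.

\bibitem[CLZ25]{CLZ} S.~R.~Choi, Z.~Li and C.~Zhou, \emph{Variation of cones of
divisors in a family of varieties -- Fano type case}, arXiv:2504.04109.

\bibitem[dFH11]{dFH} T.~de~Fernex and C.~D.~Hacon, \emph{Deformations of canonical
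pairs and Fano varieties}, J. Reine Angew. Math. \textbf{651} (2011), 97--126.

\bibitem[GOST15]{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi,
\emph{Characterization of varieties of Fano type via singularities of Cox rings},
J. Algebraic Geom. \textbf{24} (2015), 159--182.

\bibitem[Har98]{Har} N.~Hara, \emph{A characterization of rational singularities in
terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998),
981--996.

\bibitem[Kim25]{Kim} D.~Kim, \emph{On volumes and the generic invariance of Fano
type varieties}, arXiv:2506.13603.

\bibitem[KX20]{KX} J.~Koll\'ar and C.~Xu, \emph{Moduli of polarized Calabi--Yau
pairs}, Acta Math. Sin. (Engl. Ser.) \textbf{36} (2020), 631--637.

\bibitem[LN26]{LN} D.-W.~Lee and M.~Nagaoka, \emph{Mori dream fibers and the
geometric generic fiber}, arXiv:2609.17103.

\bibitem[MS97]{MS} V.~B.~Mehta and V.~Srinivas, \emph{A characterization of
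rational singularities}, Asian J. Math. \textbf{1} (1997), 249--271.

\bibitem[Oka17]{Oka} S.~Okawa, \emph{Surfaces of globally $F$-regular type are of
Fano type}, Tohoku Math. J. \textbf{69} (2017), 35--42.

\bibitem[Pau07]{Pau} M.~P\u aun, \emph{Siu's invariance of plurigenera: a one-tower
proof}, J. Differential Geom. \textbf{76} (2007), 485--493.

\bibitem[SS10]{SS} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log
Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[Siu98]{Siu} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math.
\textbf{134} (1998), 661--673.

\bibitem[TY23]{TY} T.~Takamatsu and S.~Yoshikawa, \emph{Minimal model program for
semi-stable threefolds in mixed characteristic}, J. Algebraic Geom. \textbf{32}
(2023), 429--476.

\bibitem[Zha06]{Zha} Q.~Zhang, \emph{Rational connectedness of log $\Q$-Fano
varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

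\end{thebibliography}

\end{document}
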